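# Computing the Colin de Verdière number is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether the Colin de Verdière number μ(G) is at least a given integer is complete for the existential theory of the reals. In particular, computing μ is NP-hard. This holds already for the question μ(G) ≥ n − 5 on cobipartite graphs with n vertices. For the related minor-monotone parameters ν and ξ, we prove the same at the threshold n − 3.

## 1. Introduction

Let G be a graph on n vertices. A real symmetric n × n matrix M has *pattern G* if, for u ≠ v, we have M_uv ≠ 0 exactly when uv ∈ E(G). It has the *Strong Arnold Property* (SAP) if X = 0 is the only symmetric matrix with MX = 0 that vanishes on the diagonal and on E(G). Among matrices with pattern G and the SAP:

- μ(G) is the largest corank of one with nonpositive off-diagonal entries and exactly one negative eigenvalue [6];
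- ν(G) is the largest corank of a positive semidefinite one [7];
- ξ(G) is the largest corank, with no further condition [2].

The class ∃ℝ consists of the problems that reduce in polynomial time to the solvability over ℝ of a system of integer polynomial equations and inequalities. It satisfies NP ⊆ ∃ℝ ⊆ PSPACE.

### Previous results

The parameter μ is minor-monotone. The conditions μ ≤ 3 and μ ≤ 4 characterize planar and linklessly embeddable graphs (Colin de Verdière; Lovász and Schrijver; see [10]). By Robertson–Seymour theory, μ(G) ≥ k is decidable in polynomial time for each fixed k.

At the other extreme, Kotlov, Lovász and Vempala [12] described the graphs with μ ≥ n − 3. They also proved that a planar complement implies μ ≥ n − 5, and that a twin-free graph with μ ≥ n − 4 has a planar complement.

When k is part of the input, Kaluža and Tancer [11, Appendix A] expressed μ(G) ≥ k as an existential sentence over ℝ, obtaining a PSPACE algorithm. To my knowledge, not even NP-hardness was known for μ, ν or ξ. Hardness is known for minimum rank problems without the SAP, including those for sign patterns and zero-nonzero patterns [3, 4].

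### New results

A graph is *cobipartite* if its complement is bipartite.

**Theorem 1.** Deciding whether μ(G) ≥ k is ∃ℝ-complete. It remains so when k = n − 5 and the complement of G is bipartite with maximum degree at most 12.

**Theorem 2.** Deciding whether ν(G) ≥ k and deciding whether ξ(G) ≥ k are ∃ℝ-complete. They remain so when k = n − 3 and G is cobipartite.

Thus all three parameters are NP-hard to compute, and none of these decision problems is in NP unless NP = ∃ℝ.

### Method

The starting point is the correspondence between cobipartite graphs and rectangular patterns, due to Barioli et al. [1] and developed by Deaett and Young [8]. The block between the two cliques controls the rank, and triangular subpatterns of that block force linear independence.

Two obstacles arise for μ. The entries inside the cliques must be negative, which in bounded rank is a packing condition, and the SAP must hold. We handle both by replacing each row and column of a sign matrix with a *wire*. Triangular subpatterns force each wire to carry a single vector. The wires are laid out as a system of spheres in ℝ³, using the model of [12]. The prisms in our wires are similar in spirit to Richter-Gebert's transmitters [15].

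## 2. Preliminaries

### Membership in ∃ℝ

Treat the entries of M as variables. The pattern and sign conditions are polynomial conditions. The others are expressed as follows.

- Corank at least k means M = BC with inner dimension n − k.
- Positive semidefiniteness means M = DDᵀ.
- Exactly one negative eigenvalue means M = DDᵀ − ccᵀ and xᵀMx < 0, for some D, c, x.
- The SAP says that the linear map X ↦ MX on the allowed matrices X has a left inverse.

All these conditions have polynomial size, so the three problems lie in ∃ℝ.

### Stresses

Let H be the complement of G, and assign a vector w_v to each vertex. A *stress* is a function ω: E(H) → ℝ such that

$$\sum_{v:\,uv\in E(H)}\omega_{uv}w_v=0\qquad\text{for every vertex }u.$$

The assignment is *stress-free* if its only stress is zero. This is an open condition, since it asserts the injectivity of a linear map depending continuously on the vectors. The following lemma is standard; compare [12].

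**Lemma 3.** Suppose the w_v span ℝʳ and are stress-free. Their Gram matrix with respect to a nondegenerate symmetric bilinear form has rank r. It has the same numbers of positive and negative eigenvalues as the form. If it has pattern G, it has the SAP.

*Proof.* Write the Gram matrix as VᵀJV, where V has rank r and J is invertible. The first two claims follow from Sylvester's law of inertia. Since VᵀJ is injective, VᵀJVX = 0 is equivalent to VX = 0. For symmetric X supported on E(H), this says that X is a stress. ∎

### Sign rank

A *sign matrix* S has entries ±1. A *realization* of S in ℝʳ consists of row vectors x_i and column vectors y_j with sign(x_i·y_j) = S_ij. The *sign rank* sr(S) is the least r for which a realization exists.

Deciding sr(S) ≤ 3 is ∃ℝ-hard. We recall the argument; compare [3, 4]. By Mnëv's theorem, realizability of uniform oriented matroids of rank 3 is ∃ℝ-hard [14, 16, 13]. Equivalently, stretchability of simple pseudoline arrangements is ∃ℝ-hard. Such an oriented matroid on k elements has k² − k + 2 topes, which are the sign vectors of its regions. They can be listed in polynomial time, and they determine the oriented matroid [5].

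Let S have these topes as rows. Realizability gives sr(S) ≤ 3. Conversely, the column vectors of a realization of S in ℝ³ define k central planes with at least k² − k + 2 regions. This is the maximum possible. So the regions have exactly the prescribed sign vectors, and the oriented matroid is realized.

We need instances whose realizations can be squeezed towards two orthogonal vectors.

**Lemma 4.** From a sign matrix S₀ one can compute in polynomial time a sign matrix S, with at least two rows and two columns, such that:

(a) If sr(S) ≤ 5, then sr(S₀) ≤ 3.

(b) Suppose sr(S₀) ≤ 3. Let ⟨ , ⟩ be a nondegenerate symmetric bilinear form on ℝ⁵, and let e, e′ be nonzero vectors with ⟨e,e′⟩ = 0. Then there are vectors z_i(δ) → e and y_j(δ) → e′, as δ ↓ 0, with sign⟨z_i(δ), y_j(δ)⟩ = S_ij.

*Proof.* Negating rows, we may assume that the first column of S₀ is positive. For a sign matrix A with positive first column, put

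$$A^+=\begin{pmatrix}A&-A\\ \mathbf 1^{\mathsf T}&\mathbf 1^{\mathsf T}\end{pmatrix}.$$

This again has a positive first column. Let S = (S₀⁺)⁺.

(a) Take a realization of A⁺. Let x₀ be its last row vector, and let y_j, y′_j be the two column vectors belonging to column j of A. Rescale positively so that x₀·y_j = x₀·y′_j = 1. The vectors y_j − y′_j lie in the hyperplane x₀^⊥, and sign(x_i·(y_j − y′_j)) = A_ij. Thus sr(A) ≤ sr(A⁺) − 1. Apply this twice.

(b) A realization x_i, y_j of A gives a realization of A⁺ with rows (x_i,0), (0,1) and columns (±y_j,1). For small η > 0, put

$$\ell=(y_1,\eta),\qquad v=(-\eta y_1/|y_1|^2,\ 1).$$

Then ℓ·v = 0. Moreover, ℓ has positive product with every row vector, and v has positive product with every column vector. Applying the construction twice gives a realization of S in ℝ⁵ with such a pair ℓ, v.

Choose a basis whose second vector is v and whose first coordinate functional is x ↦ ℓ·x. Express the rows in this basis and the columns in its dual. After positive rescaling, their coordinates satisfy x_{i1} = 1 and y_{j2} = 1. Replace them by

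$$(1,\ \delta^2x_{i2},\ \delta x_{i3},\ \delta x_{i4},\ \delta x_{i5}),\qquad(\delta^2y_{j1},\ 1,\ \delta y_{j3},\ \delta y_{j4},\ \delta y_{j5}).$$

This multiplies every row–column product by δ².

Finally, choose a basis b₁ = e, b₃, b₄, b₅ of the ⟨ , ⟩-orthogonal complement of e′, and choose b₂ with ⟨b₂,e′⟩ = 1. The second vector of the dual basis is e′. Read the new rows in the basis (b_k) and the new columns in its dual. ∎

## 3. The reduction for μ

Fix an m × N sign matrix S produced by Lemma 4.

### 3.1 Wires

Let Λ = {(t,h) ∈ ℤ² : t ≡ h mod 2}. Drawing (t,h) at (t/2, √3h/2) gives the triangular lattice with unit edges. We call h the *height*. Adjacent points differ by (±2,0) or (±1,±1), and graph distance is given by the norm

$$\|(t,h)\|=\max\{|h|,\ (|t|+|h|)/2\}.$$

Distances in this section use this norm. A *triangle* is a set of three mutually adjacent points of Λ.

A *wire* is a finite set W ⊂ Λ of at least three points, with an ordering in which the first two points are adjacent and every later point has exactly two earlier neighbours, which are adjacent to each other.

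**Lemma 5.** Let Δ be a triangle, and let q₀, …, q_s be a lattice path with ‖q_k − q_l‖ ≥ min{|k − l|, 3} for all k, l. Then the union of the triangles Δ_k = q_k + Δ is a wire.

*Proof.* Add the triangles in order. To add Δ_{k+1}, translate so that Δ_k = {0,a,b} and q_{k+1} − q_k = a. Append a + b and then 2a. Within Δ_k ∪ Δ_{k+1}, their earlier neighbours are {a,b} and {a, a+b}, respectively.

It remains to check that neither new point equals or is adjacent to an older point outside Δ_k. For l ≤ k − 2, the triangles Δ_l and Δ_{k+1} have distance at least 3 − 1 = 2. The preceding step q_k − q_{k−1}, if there is one, is a, b or a − b. Hence

$$\Delta_{k-1}\setminus\Delta_k\subseteq\{-a,\ -b,\ b-a,\ a-b,\ 2b-a\}.$$

Each of these five points has distance at least 2 from both a + b and 2a. ∎

### 3.2 The layout

Define the *terminals* τ_ij = (0,h_ij) by

$$h_{ij}=\begin{cases}20\big((j-1)m+i\big)&j\text{ odd},\\ 20\big(jm+1-i\big)&j\text{ even}.\end{cases}$$

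Their heights are distinct multiples of 20.

Given two terminals (0, c − R) and (0, c + R), consider the regular lattice hexagon ‖p − (0,c)‖ = R. Its halves t ≥ 0 and t ≤ 0 are the *right arc* and *left arc* joining the terminals. Always R ≥ 10.

- The *row path* P_i joins each τ_ij to τ_{i,j+1}, using the right arc for odd j and the left arc for even j.
- The *column path* Q_j joins each τ_ij to τ_{i+1,j}, using the right arc for odd i and the left arc for even i.

With Δ = {(0,−2), (−1,−1), (1,−1)}, put

$$W_i=(P_i+\Delta)\cup\{\tau_{i1},\dots,\tau_{iN}\},\qquad W'_j=(Q_j-\Delta)\cup\{\tau_{1j},\dots,\tau_{mj}\}.$$

**Lemma 6.**

(i) Each W_i and each W′_j is a wire.

(ii) Distinct row wires W_i are disjoint and have no lattice edge between them. The same holds for distinct column wires W′_j.

(iii) A nonterminal point of W_i with |t| ≤ 4 has height h_ij − 1 or h_ij − 2 for some j. A nonterminal point of W′_j with |t| ≤ 4 has height h_ij + 1 or h_ij + 2 for some i.

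*Proof.* In the band |t| ≤ 10, an arc consists of two horizontal segments at the heights of its ends. This proves (iii).

Two distinct row arcs on the same side have distance at least 20. Indeed, for the same j they have the common centre (0, 20jm + 10), and their radii differ by at least 20. Otherwise their indices j differ by at least 2, and their ranges of heights are at least 20 apart. The ranges of heights of two distinct column arcs on the same side are also at least 20 apart.

Now consider two points on row paths, or two points on column paths, at distance at most 5. If they are taken from different arcs, those arcs are on opposite sides. Both points then lie in the band, so they have equal heights. They therefore lie on the horizontal segment of one path through one terminal.

It follows that distinct paths of the same family have distance at least 6. Every point of W_i or W′_j is within distance 2 of its path, so (ii) holds.

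It also follows that each path satisfies the hypothesis of Lemma 5. A horizontal segment is geodesic, two consecutive sides of a hexagon form a geodesic, and nonconsecutive sides are at least R apart. So P_i + Δ and Q_j − Δ are wires.

By (iii), the neighbours of τ_ij in W_i are exactly (±1, h_ij − 1), and its neighbours in W′_j are exactly (±1, h_ij + 1). Appending the terminals last proves (i). ∎

### 3.3 The graph

For a wire W, let 𝒯(W) be the set of triangles with at least two points in W. For each row wire and each column wire W, create a separate set of vertices:

- two *nodes* p⁺, p⁻ for each p ∈ W;
- a *wall* f_T for each T ∈ 𝒯(W), joined to p⁺ and p⁻ for all p ∈ T ∩ W;
- a *cap* g_T for each T ∈ 𝒯(W), joined to p⁺ for all p ∈ T ∩ W.

Write a_ij^± for the nodes at τ_ij in W_i, and b_ij^± for those in W′_j. Add three of the four edges between {a_ij⁺, a_ij⁻} and {b_ij⁺, b_ij⁻}, omitting the *exceptional pair*

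$$a_{ij}^{+}\,b_{ij}^{S_{ij}}.$$

We call these four nodes a *junction*. Let H be the resulting graph, G its complement, and n the number of vertices.

The construction takes polynomial time. The graph H is bipartite: one class consists of the row nodes together with the column walls and caps. A nonterminal node has degree at most 12, a terminal node at most 8, and a wall or cap at most 6.

## 4. A matrix of rank at most five realizes S

**Proposition 7.** If some matrix M with pattern G and nonpositive off-diagonal entries has rank at most 5, then sr(S) ≤ 5.

*Proof.* Write −M as the Gram matrix of vectors in ℝ⁵ with respect to some nondegenerate symmetric bilinear form [ , ]. We denote each vector by the name of its vertex. Distinct vertices have product zero if they are adjacent in H, and positive product otherwise. In particular, all the vectors are nonzero.

Fix a wire W and put U_p = span(p⁺,p⁻) for p ∈ W. A cap at p is orthogonal to p⁺ but not to p⁻, so dim U_p = 2.

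Let {p,q,r} ⊆ W be a triangle, with wall f and cap g. Let f_pq, f_pr, f_qr be the walls of the other triangles on its three sides. Thus f_pq is orthogonal to U_p and U_q and has positive product with r⁺ and r⁻. The analogous statements hold for f_pr and f_qr.

The vectors f, f_pr, f_qr are independent. Indeed, pairing a linear relation with q⁺ and with p⁺ shows that the coefficients of f_pr and f_qr vanish. Comparing dimensions gives

$$U_r=\{f,f_{pr},f_{qr}\}^{\perp}.$$

Each of these three walls is orthogonal to U_p or to U_q. Therefore

$$U_p\cap U_q\subseteq U_r.\tag{1}$$

Also, U_p + U_q is orthogonal to the independent vectors f and f_pq. It has dimension at most 3, so U_p ∩ U_q ≠ 0.

Choose a nonzero z in this intersection for the first two points of W. By (1) and induction along the wire, z ∈ U_p for every p ∈ W. Write

$$z=\alpha_p\,p^+-\beta_p\,p^-.$$

In the triangle above, [f_qr, z] = 0 because z ∈ U_q. Hence α_p[f_qr, p⁺] = β_p[f_qr, p⁻], so α_p and β_p are nonzero and have the same sign. Pairing with the cap gives

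$$-[g,z]=\beta_p[g,p^-]=\beta_q[g,q^-]=\beta_r[g,r^-].$$

So β_p, β_q, β_r have the same sign. By induction, all the coefficients along the wire have the same sign. Replacing z by −z if necessary, we make them positive.

Let z_i and y_j be the vectors obtained in this way from W_i and W′_j. At their junction,

$$z_i=\alpha a_{ij}^+-\beta a_{ij}^-,\qquad y_j=\alpha' b_{ij}^+-\beta' b_{ij}^-,$$

with all four coefficients positive. Only the exceptional pair contributes to [z_i,y_j]. The product is αα′[a_ij⁺,b_ij⁺] > 0 if S_ij = 1, and −αβ′[a_ij⁺,b_ij⁻] < 0 if S_ij = −1. Thus the matrix ([z_i,y_j]) has sign pattern S and rank at most 5. ∎

## 5. Constructing a Colin de Verdière matrix

Equip ℝ⁵ = ℝ × ℝ³ × ℝ with the form

$$\langle(x_0,x,x_4),(x_0',x',x_4')\rangle=x_0x_4'+x_0'x_4-2\,x\cdot x'.$$

It has one positive and four negative eigenvalues. For a *centre* x ∈ ℝ³ and a *weight* ρ ∈ ℝ, put σ(x,ρ) = (1, x, |x|² − ρ). Then

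$$\langle\sigma(x,\rho),\sigma(x',\rho')\rangle=|x-x'|^2-\rho-\rho'.\tag{2}$$

We first construct a base assignment in which the exceptional pairs have product zero, and then perturb it. Distances in this section are Euclidean.

### 5.1 The base assignment

Place the row wires and the column wires in two perpendicular planes, using the following maps φ and unit normals d:

$$\begin{aligned}\text{rows:}\quad&\varphi(t,h)=\big(0,\ \tfrac t2,\ \tfrac{\sqrt3}{2}h\big),&d&=(1,0,0);\\ \text{columns:}\quad&\varphi(t,h)=\big(\tfrac t2,\ 0,\ \tfrac{\sqrt3}{2}h+\tfrac23\big),&d&=(0,1,0).\end{aligned}$$

Let c_T be the centroid of T. Give each vertex the vector σ(centre, weight), as follows.

| Vertex | Centre | Weight |
|---|---|---|
| node p^± | φ(p) ± d/2 | 17/36 |
| wall f_T | φ(c_T) | 4/36 |
| cap g_T | φ(c_T) + d/2 | −5/36 |

Again we denote vectors by the names of their vertices. Put e = (0,(1,0,0),0) and e′ = (0,(0,1,0),0), so that ⟨e,e′⟩ = 0. Then p⁺ − p⁻ equals e on every row wire and e′ on every column wire. Write e_W for this common difference on the wire W.

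**Lemma 8.** In the base assignment, two distinct vertices have product zero if they form an edge of H or an exceptional pair. All other pairs of distinct vertices have positive product.

*Proof.* First suppose both vertices come from row wires, or both from column wires. We use (2) and Lemma 6(ii).

- Two nodes have squared distance at least 1, and their weights sum to 34/36.
- Two vertices that are walls or caps have squared distance at least 1/4, and their weights sum to at most 2/9.
- For a point p and a triangle T, put D = |φ(p) − φ(c_T)|² − 1/3. Then ⟨p^±,f_T⟩ = ⟨p⁺,g_T⟩ = D and ⟨p⁻,g_T⟩ = D + 1. We have D ≥ 0, with equality exactly when p ∈ T. In that case p and T belong to the same wire.

Now take one row vertex and one column vertex. All weights are below 1/2, so we may assume that their centres have distance less than 1.

Each centre is within 1/2 of its own plane. Hence both underlying lattice points or centroids have |t| < 3. The points of any triangle involved have |t| < 4, so Lemma 6(iii) applies. The underlying heights are therefore h − λ for the row vertex and h′ + λ′ for the column vertex, where h and h′ are terminal heights. Each of λ, λ′ is

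- 0 for a terminal node;
- 1 or 2 for any other node;
- in [1/3, 3] for a wall or cap.

The last case uses the fact that the triangle has two points in the wire, at most one of which is a terminal.

The third coordinates of the centres differ by

$$\Big|\tfrac23+\tfrac{\sqrt3}{2}(h'-h+\lambda+\lambda')\Big|.$$

Since this is less than 1, we have h = h′, and neither vertex is a nonterminal node. If either is a wall or cap, the squared distance is at least (2/3 + √3/6)² > 9/10, while the weights sum to at most 21/36. The product is then positive.

Otherwise the two vertices are nodes of the same junction. Their squared distance is 1/4 + 1/4 + 4/9 = 34/36, so their product is zero. ∎

Inspecting the first four coordinates gives two independence facts.

**(I1)** For T ∈ 𝒯(W), the vectors p⁻ with p ∈ T ∩ W, together with e_W, are independent. The same holds with p⁺ in place of p⁻.

**(I2)** The walls of at most three distinct triangles through a common point are independent, because their centres are distinct points of a circle.

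**Lemma 9.** The base assignment spans ℝ⁵ and is stress-free for H.

*Proof.* For a triangle T ⊆ W, fact (I1) gives four independent vectors orthogonal to f_T. Since ⟨f_T,f_T⟩ = −2/9 ≠ 0, adding f_T gives a basis.

Let ω be a stress. The neighbours of a cap are independent, so ω vanishes on all edges at caps. In the equation at a wall f, substitute p⁺ = p⁻ + e_W. By (I1),

$$\omega_{fp^+}+\omega_{fp^-}=0\tag{3}$$

for each point p of the wire in its triangle.

At a junction, arrange the stresses between a^± and b^± in a 2 × 2 matrix, with zero at the exceptional pair. Add the equations at a⁺ and a⁻. The wall terms cancel by (3). Since b⁺ and b⁻ are independent, both column sums of the matrix vanish. Symmetrically, both row sums vanish. One entry is zero, so all four are zero.

Thus ω is supported on node–wall edges. Suppose it is nonzero on some wire. Let p be the last point of that wire such that an edge at p⁺ or p⁻ has nonzero stress.

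If a triangle T ∋ p contains no earlier point of the wire, the equation at f_T involves only the independent vectors p⁺ and p⁻. Both corresponding stresses vanish. By the definition of a wire, at most three triangles through p contain an earlier point. Their walls are independent by (I2). The equations at p⁺ and p⁻ now force the remaining stresses at these nodes to vanish, a contradiction. ∎

### 5.2 The perturbation

**Proposition 10.** If sr(S₀) ≤ 3, then μ(G) ≥ n − 5.

*Proof.* Take z_i(δ) → e and y_j(δ) → e′ from Lemma 4(b). We construct vectors that tend to their base values as δ ↓ 0, and suppress δ in the notation.

We use the following fact. If u₁, …, u_k tend to independent vectors that are all orthogonal to w⁰, then for small δ there are vectors w → w⁰ orthogonal to u₁, …, u_k. This holds because the kernel of a matrix of full row rank varies continuously. In each use below, the required independence follows from (I1), and the required orthogonality follows from Lemma 8.

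Let z_W be z_i if W = W_i, and y_j if W = W′_j.

1. At the junction (i,j), choose a⁻ orthogonal to y_j, and put a⁺ = a⁻ + z_i.
2. With s = S_ij, choose b^{−s} orthogonal to a⁻ and z_i, and put b^s = b^{−s} + s·y_j.
3. At each nonterminal point p of a wire W, keep p⁻ at its base value and put p⁺ = p⁻ + z_W. Now p⁺ − p⁻ = z_W at every point of W.
4. Choose each wall f_T orthogonal to z_W and to all p⁻ with p ∈ T ∩ W. Choose each cap g_T orthogonal to all p⁺ with p ∈ T ∩ W.

Every edge of H has product zero. Each exceptional pair has product

$$\langle a^+,b^s\rangle=\langle a^-+z_i,\ b^{-s}+s\,y_j\rangle=s\langle z_i,y_j\rangle>0.$$

For small δ, all other pairs of distinct vertices still have positive product, by Lemma 8. The vectors still span ℝ⁵ and are stress-free, by Lemma 9.

Put M_uv = −⟨u,v⟩. This matrix has pattern G and nonpositive off-diagonal entries. By Lemma 3, it has rank 5, exactly one negative eigenvalue, and the SAP. ∎

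**Proof of Theorem 1.** Propositions 7 and 10, together with Lemma 4(a), show that μ(G) ≥ n − 5 if and only if sr(S₀) ≤ 3. The latter problem is ∃ℝ-hard. Membership in ∃ℝ was shown in Section 2. ∎

## 6. The parameters ν and ξ

Here there is no packing condition, but signs must be encoded by squares. We use von Staudt's classical quadrangle constructions, arranged so that the resulting configuration is stress-free.

### The construction

Let S now be an arbitrary sign matrix. Introduce *symbols* ∞, 0, 1 and *input symbols* x_ik, y_jk (k = 1,2,3) and t_ij. For each (i,j), compute

$$r_{ij}=x_{i1}y_{j1}+x_{i2}y_{j2}+x_{i3}y_{j3}$$

using three multiplication gates and two addition gates, each with a new output symbol. Then add the following gates.

- If S_ij = 1, add the *test gate* t_ij·t_ij = r_ij.
- If S_ij = −1, add a gate t_ij·t_ij = s_ij with a new output symbol, followed by the *test gate* r_ij + s_ij = 0.

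Build an incidence structure with a line ℓ containing one point for each symbol. For each gate, add four new points P, Q, R, T and six new lines. Each new line contains the two points in its name and one symbol, as follows.

| Gate | PQ | RT | PR | PT | QR | QT |
|---|---|---|---|---|---|---|
| a + b = c | ∞ | ∞ | 0 | a | b | c |
| ab = c | ∞ | 0 | 1 | a | b | c |

There are no other incidences. Let H be the bipartite incidence graph, G its complement, and n the number of vertices. Since ν ≤ ξ, Theorem 2 follows from the next two propositions.

**Proposition 11.** If ξ(G) ≥ n − 3, then sr(S) ≤ 3.

*Proof.* Take a matrix with pattern G and rank at most 3. Its point–line block has no zero row or column. Factoring this block through ℝ³ gives points and lines in the real projective plane with exactly the prescribed incidences.

Distinct symbols give distinct points, since each symbol lies on a gate line containing no other symbol. Choose coordinates in which ℓ is the line at infinity and the symbols ∞, 0, 1 are the corresponding slopes. Every other symbol is then a nonzero real slope.

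In each gate, the prescribed incidences make P, Q, R, T distinct affine points with no three collinear. If PQ and RT are vertical, then

slope(PT) + slope(QR) = slope(PR) + slope(QT).

If PQ is vertical and RT is horizontal, the same identity holds with products in place of sums. So all the gate equations hold. Therefore r_ij = S_ij·t_ij² with t_ij ≠ 0, and the vectors x_i, y_j realize S. ∎

**Proposition 12.** If sr(S) ≤ 3, then ν(G) ≥ n − 3.

*Proof. The configuration.* The realizations of S in ℝ³ form a nonempty open set. Choose a generic one, and put t_ij = (S_ij r_ij)^{1/2}.

All symbols then have distinct values. Indeed, the finite symbols other than the t_ij are distinct polynomials in x and y. An equality involving t_ij would give S_ij r_ij = F² for one of these polynomials F, or r_ij = ±r_kl for another pair (k,l). Neither is a polynomial identity.

Place the points of each gate as follows:

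$$\begin{aligned}a+b:&\quad P=(0,0),\ \ Q=(0,-b),\ \ R=(1,0),\ \ T=(1,a);\\ ab:&\quad P=(0,1),\ \ Q=(0,b),\ \ R=(-1,0),\ \ T=(-1/a,0).\end{aligned}\tag{4}$$

The six slopes are as prescribed. No three of the four points are collinear, since a, b ∉ {0,1}. Translate the gates independently and generically, so that no affine point of one lies on a line of another. With ℓ at infinity, the incidences are now exactly those of H.

Use homogeneous vectors w_v ∈ ℝ³, so that incidence means zero dot product. In particular, represent an affine point (x,y) by (x,y,1), a finite slope c by (1,c,0), and the line y = κx + λ by (κ,−1,λ).

*There is no nonzero stress.* Let ω be a stress. For any differentiable motion of the vectors, at its starting position we have

$$\frac{d}{d\theta}\sum_{uv\in E(H)}\omega_{uv}\,w_u\cdot w_v=\sum_u\dot w_u\cdot\sum_{v:\,uv\in E(H)}\omega_{uv}w_v=0.\tag{5}$$

Replace one input t_ij by t_ij + θ, update s_ij if it is present, and move the gates according to (4), keeping their translations fixed. All incidences persist except the one between the line QT of the test gate (i,j) and its output symbol. That product equals (t_ij + θ)² − t_ij², whose derivative at zero is nonzero. By (5), ω vanishes on this edge.

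Delete these edges, one for each test gate. Order the vertices by starting with ℓ, then ∞, 0, 1 and the inputs. Continue gate by gate with

P, PQ, PR, PT, R, RT, QR, Q, T, QT,

followed by the output symbol if it is new. Every vertex has at most two earlier neighbours. These are distinct points or distinct lines, so their vectors are independent. If ω were nonzero, the equation at the last vertex meeting its support would give a contradiction. (This ordering argument also appears in [9].)

*The matrix.* Choose a positive definite 3 × 3 matrix K such that pᵀKp′ ≠ 0 for all point vectors p, p′, and qᵀK⁻¹q′ ≠ 0 for all line vectors q, q′. A generic K works, since each expression is a nonzero rational function of K.

Apply K^{1/2} to the point vectors and K^{−1/2} to the line vectors. The point–line products are unchanged. The assignment remains stress-free, because each stress equation involves vectors of only one kind. Its Euclidean Gram matrix is positive semidefinite and has pattern G. By Lemma 3, it has rank 3 and the SAP. ∎

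## 7. Remarks

Adding isolated vertices to a graph with an edge does not change μ [10]. So on general graphs, deciding μ(G) ≥ n − c is ∃ℝ-complete for every fixed c ≥ 5. The cases c ≤ 3 are described in [12]. We do not settle c = 4.

Proposition 7 uses neither the SAP nor the eigenvalue condition. Theorem 1 therefore also holds for the variants of μ obtained by dropping either or both of them.
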